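# Measure-valued agents: global existence, mean-field limits and sharp consensus rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borghi, Herty and Stavitskiy introduced a system of probability measures attracted to their weighted Wasserstein barycenter. They proved that solutions exist for finitely many compactly supported agents. We prove global existence for all data with finite second moments and all continuous positive weights. If the weights are bounded above and below, the population may be infinite. The solutions are limits of the explicit Euler scheme, and every solution converges to a consensus. For finitely many agents and locally Lipschitz weights, the diameter is $o(t^{-1/2})$ for every solution and of order $e^{-t}$ for every Euler limit. Both rates are optimal. We also obtain solutions driven by transport maps for singular data, and we determine which consensus states are stable.

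## 1. The problem and previous results

Let $\mathcal P_2=\mathcal P_2(\mathbb R^d)$, with quadratic Wasserstein distance $W$, and let $\Gamma_o(\mu,\nu)$ be the set of optimal plans. Given a weight function $\lambda:\mathcal P_2\to(0,\infty)$, the system of [BHS] is

$$
\partial_t\mu^i_t+\operatorname{div}\big[(y-x)\gamma^i_t\big]=0,\qquad
\gamma^i_t\in\Gamma_o(\mu^i_t,\nu_t),\qquad
\nu_t\in\operatorname*{argmin}_{\nu}\sum_{j=1}^N\lambda(\mu^j_t)W^2(\mu^j_t,\nu).
$$

To my knowledge, the best result for this system is [BHS, Theorem 4.1]. It gives a solution on $[0,T]$ when $\lambda$ is bounded and continuous and the initial agents are compactly supported. The formulation there allows different agents to follow different barycenters. Subsequential convergence of the Euler scheme, and solutions driven by transport maps, are obtained only when all agents also have bounded densities [BHS, Theorem 3.5]. Convergence of the scheme for general data, consensus, stability and the mean-field description are left open [BHS, Remark 4.2 and Section 6].

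General theories of measure differential equations and inclusions assume continuity of the field [P], spatial Lipschitz bounds [BF], or dissipativity [CSS]. These assumptions fail here.

Consensus is known for related discrete-time models on networks. Bishop and Doucet [BD] treat $d=1$, and Cisneros-Velarde and Bullo [CB] treat random pairwise interpolation. Jung and Jung [JJ] treat iterated barycenters of absolutely continuous measures on $\mathbb R^d$. They prove convergence to a common limit in $W_p$ for $p<2$, and in $W_2$ under a higher moment assumption, without a rate. Gaussian agents are studied in [BC]. These are different models, and we do not treat general networks.

## 2. Results

Write $\mu(\phi)=\int\phi\,d\mu$ and $m(\mu)=\int|x|^2d\mu$. Throughout, $\lambda$ is continuous and positive. Agents are labelled by a probability space $(A,\mathsf P)$ with expectation $\mathsf E$. We consider two cases.

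* **Case I.** $A=\{1,\dots,N\}$ with the uniform measure. Put $\Lambda=N$.
* **Case II.** $A$ is arbitrary and $0<\inf\lambda\le\sup\lambda<\infty$. Put $\Lambda=\sup\lambda/\inf\lambda$.

For a configuration $(\mu^a)$ with $\mathsf E\,m(\mu^a)<\infty$, set

$$
w^a=\frac{\lambda(\mu^a)}{\mathsf E\lambda(\mu^\cdot)}\le\Lambda,\qquad V=\min_{\nu\in\mathcal P_2}\mathsf E\big[w^aW^2(\mu^a,\nu)\big].
$$

The minimizers are the *barycenters*. They exist [AC, LL].

A **solution** is a measurable family $a\mapsto\mu^a\in C([0,\infty);\mathcal P_2)$, with $\mathsf E\sup_{t\le T}m(\mu^a_t)<\infty$ for every $T$, that has the following property. There is a Borel curve $\nu_t$ which is a barycenter of $(\mu_t^a)$ for a.e. $t$. For a.e. $a$ there is a Borel curve $\gamma^a_t$, lying in $\Gamma_o(\mu^a_t,\nu_t)$ for a.e. $t$, such that

$$
\mu^a_t(\phi)-\mu^a_0(\phi)=\int_0^t\!\!\int\nabla\phi(x)\cdot(y-x)\,d\gamma^a_s\,ds
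\qquad(t\ge0,\ \phi\in C_c^\infty).\tag{1}
$$

A **relaxed solution** may use barycenters that depend on $a$. A **Monge solution** is a solution whose plans are induced by maps for a.e. $t$. In Case I, the product $\bigotimes_i\mu^i_t$ of a solution solves the inclusion of [BHS], by [BHS, Lemma 3.2].

An **Euler curve** with step $\tau\in(0,1]$ is defined for finitely many agents. At time $k\tau$, choose any barycenter $\nu_{k\tau}$ and any plans $\gamma^i_{k\tau}\in\Gamma_o(\mu^i_{k\tau},\nu_{k\tau})$, and put

$$
\mu^i_{k\tau+s}=\big(x+s(y-x)\big)_\#\gamma^i_{k\tau},\qquad 0\le s\le\tau .
$$

An **Euler limit** is a locally uniform limit of Euler curves with a fixed initial datum and steps tending to $0$.

**Theorem 1 (existence and approximation).**

(a) In Case I, every initial datum in $\mathcal P_2^N$ has a Lipschitz solution on $[0,\infty)$. Any sequence of solutions, or of Euler curves with steps tending to $0$, whose initial data converge has a subsequence converging locally uniformly to a solution.

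(b) In Case II, every $\mathbb P_0\in\mathcal P_2(\mathcal P_2)$ is the initial law of a solution on some label space. Take any sequence of finite-population solutions, or of Euler curves with steps tending to $0$, whose empirical laws $\mathbb P^n_t$ satisfy $\mathbb P^n_0\to\mathbb P_0$ in $\mathcal P_2(\mathcal P_2)$. Along a subsequence, $\mathbb P^n_t$ converges in $\mathcal P_2(\mathcal P_2)$, locally uniformly in $t$, to the law at time $t$ of such a solution.

**Theorem 2 (consensus).** In both cases, for every relaxed solution there is $\mu_\infty\in\mathcal P_2$ with $\mathsf E\,W^2(\mu^a_t,\mu_\infty)\to0$. Moreover,

$$
\int_0^\infty V(t)\,dt\le\min\big\{\operatorname{ess\,sup}_a m(\mu^a_0),\ \Lambda\,\mathsf E\,m(\mu_0^a)\big\}.
$$

The remaining results concern Case I with $N\ge2$. Put $D(t)=\max_{i,j}W(\mu^i_t,\mu^j_t)$ and

$$
K=\{\mu\in\mathcal P_2:\ \mu(\phi)\le\max_i\mu^i_0(\phi)\text{ for all convex }\phi:\mathbb R^d\to[0,\infty)\}.
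$$

Section 3 shows that $K$ is compact and contains all agents at all times. For locally Lipschitz $\lambda$, define

$$
L=\operatorname{Lip}(\log\lambda|_K),\quad H=N\frac{\max_K\lambda}{\min_K\lambda},\quad Q=H\max_i m(\mu_0^i),\quad C=\sqrt H\,e^{2+L^2Q/2}.
$$

This covers the weights $e^{-\alpha W(\cdot,\sigma)}$ used in the experiments of [BHS].

**Theorem 3 (sharp rates).** Let $\lambda$ be locally Lipschitz.

(a) Every solution satisfies $\sqrt t\,D(t)\to0$ and

$$
e^{-t}D(0)\le D(t)\le\big(2Qe^{L^2Q/8}/t\big)^{1/2}.
$$

(b) Every Euler curve, every Euler limit and every Monge solution has a limit $\mu_\infty$ with

$$
\max_iW(\mu^i_t,\mu_\infty)\le C\,D(0)\,e^{-t}.
$$

The Euler curves defining an Euler limit converge to it uniformly on $[0,\infty)$.

(c) Let $\varepsilon(t)>0$ tend to $0$. In every dimension there is a solution with $N=2$, $\lambda\equiv1$ and compactly supported data for which $\limsup_{t\to\infty}\sqrt t\,D(t)/\varepsilon(t)=\infty$.

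Call a locally Lipschitz $\lambda$ *of class $C^1$* if there are fields $g_\mu\in L^2(\mu;\mathbb R^d)$ such that

$$
\frac d{ds}\Big|_{s=0}\log\lambda\big(\operatorname{law}(X+sZ)\big)=\mathbb E\big[g_{\operatorname{law}X}(X)\cdot Z\big]
$$

for all square-integrable $(X,Z)$, and the right side is a $W$-continuous function of $\operatorname{law}(X,Z)$. Put $L_1=\sup_{\mu\in K}\|g_\mu\|_{L^2(\mu)}$. It is finite because $\lambda$ is locally Lipschitz and $K$ is compact.

**Theorem 4 (transport maps).**

(a) Along any solution, an absolutely continuous agent stays absolutely continuous. If all initial agents are absolutely continuous, every solution is Monge.

(b) If $\lambda$ is locally Lipschitz, the plans of an Euler limit can be chosen to be induced by maps at a.e. time at which the barycenter is unique. In particular, every Euler limit is Monge if at least one initial agent is absolutely continuous, or if $d=1$.

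(c) If $\lambda$ is of class $C^1$, these plans are also induced by maps at a.e. time with $2L_1D(t)<1$. Thus, for arbitrary data, every Euler limit is Monge on the half-line where $e^t>4L_1CD(0)$.

**Theorem 5 (stability).** For every continuous $\lambda>0$, the state $(\mu,\dots,\mu)$ is Lyapunov stable in the class of all solutions if and only if $\mu$ is a Dirac mass. If $\log\lambda$ is Lipschitz on bounded sets, every such state is Lyapunov stable in the class of Euler limits.

Solutions are not unique in general [BHS, Remark 4.4], which is why Theorem 1 uses subsequences. We do not decide whether Monge solutions exist from time $0$ for all data and all weights.

## 3. Convex moments

We use the de la Vallée-Poussin criterion in the following form. For any relatively compact subset of $\mathcal P_2$, there is a finite convex $\Phi\ge|x|^2$, with $\Phi(x)/|x|^2\to\infty$ at infinity, such that $\mu(\Phi)$ is bounded on that subset. The sets $K_R=\{\mu:\mu(\Phi)\le R\}$ are compact in $\mathcal P_2$. In particular, the closed set $K$ is compact.

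The first lemma is the known Jensen inequality for barycenters; see [AC, KP]. The idea of using it to obtain consensus appears in [JJ].

**Lemma 6.** If $\nu$ is a barycenter, then $\nu(\phi)\le\mathsf E[w^a\mu^a(\phi)]$ for all convex $\phi\ge0$, and $m(\nu)=\mathsf E[w^am(\mu^a)]-V$.

*Proof.* Choose $\pi^a\in\Gamma_o(\mu^a,\nu)$ measurably [Vi, Corollary 5.22], and let $(X,Y)$ have law $\mathsf E[w^a\pi^a]$. For $T\in L^2(\nu;\mathbb R^d)$,

$$
\mathbb E|X-Y|^2=V\le\mathsf E[w^aW^2(\mu^a,T_\#\nu)]\le\mathbb E|X-T(Y)|^2 .
$$

Hence $Y=\mathbb E[X\mid Y]$. The claims follow from Jensen's inequality and orthogonality. ∎

Consider one agent of a relaxed solution. Let $\rho_t$ be its distance to the barycenter it follows, and let $v_t(x)$ be the conditional mean of $y-x$ given $x$ under $\gamma_t$. With norms in $L^2(\mu_t)$,

$$
\rho_t^2-\|v_t\|^2=\int|y-x-v_t(x)|^2d\gamma_t\ge0. \tag{2}
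$$

Equality holds exactly when $\gamma_t$ is induced by a map. By Lemma 6, $\rho_t$ is locally bounded.

Equation (1) is the continuity equation with velocity $v_t$. On bounded time intervals, the superposition principle [AGS, Theorem 8.2.1] gives a random path with

$$
\operatorname{law}X_t=\mu_t,\qquad X_t=X_0+\int_0^tv_s(X_s)\,ds. \tag{3}
$$

Thus (1) extends to all $\phi$ with Lipschitz gradient. The integral in (3) is also a Bochner integral in $L^2$. Hence

$$
W(\mu_s,\mu_t)\le\int_s^t\|v_r\|\,dr,\qquad
W\big(\mu_{t+h},(\mathrm{id}+hv_t)_\#\mu_t\big)=o(|h|)\quad\text{for a.e. }t. \tag{4}
$$

For an Euler curve, put $[t]=\tau\lfloor t/\tau\rfloor$, and extend $\nu_t,\gamma_t,\rho_t$ as constants on each step. Convexity and Taylor's formula give the following properties of each agent.

* **(E1)** $\mu_{k\tau+s}(\phi)\le(1-s)\mu_{k\tau}(\phi)+s\,\nu_{k\tau}(\phi)$ for convex $\phi\geq 0$ and $0\le s\le\tau$.
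* **(E2)** The metric speed is at most $\rho_t$.
* **(E3)** Equation (1) holds up to an error of at most $\tau\|\nabla^2\phi\|_\infty\int_0^t\rho_s^2\,ds$.

For convex $\phi\ge0$, define

$$
B_s(\phi)=\inf_{c\ge0}\big\{c+\Lambda\,\mathsf E(\mu^a_s(\phi)-c)_+\big\}
\le\min\{\operatorname{ess\,sup}_a\mu^a_s(\phi),\ \Lambda\mathsf E\mu^a_s(\phi)\},
$$

and put $M=B_0(|x|^2)$. Since $0\le w^a_t\le\Lambda$ and $\mathsf Ew^a_t=1$,

$$
\mathsf E[w^a_t\mu^a_s(\phi)]\le B_s(\phi)\qquad\text{for all }s,t. \tag{5}
$$

**Lemma 7.** Consider a relaxed solution, a convex $\phi\ge0$, and times $s\le t$. Every barycenter $\nu$ at time $t$, and a.e. agent, satisfy

$$
\nu(\phi)\le B_s(\phi),\qquad \mu^a_t(\phi)\le\max\{\mu^a_s(\phi),B_s(\phi)\}.
$$

Also $\int_0^\infty V\le M$. For Euler curves, the displayed bounds hold with $s=0$ and barycenters taken at grid times, and $\tau\sum_kV(k\tau)\le M$.

*Proof.* We may take $s=0$. By monotone approximation with Moreau envelopes, we may assume that $\nabla\phi$ is Lipschitz. Put $B=B_0(\phi)$, $f^a(t)=\mu^a_t(\phi)$ and $q(t)=\mathsf E[w^a_tf^a(t)]$.

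Since $\nabla\phi(x)\cdot(y-x)\le\phi(y)-\phi(x)$, Lemma 6 gives $(f^a)'\le q-f^a$. Let $G'=q-G$ with $G(0)=0$. Then

$$
f^a(t)\le e^{-t}f^a(0)+G(t).
$$

Multiplying by $w^a_t$, averaging and using (5) gives $q\le e^{-t}B+G$. Thus $G'\le e^{-t}B$, so $G\le(1-e^{-t})B$ and $q\le B$. Both bounds follow.

For $\phi=|x|^2$, every barycenter has second moment $q-V\ge0$. Repeat the argument with $G'=q-V-G$. Now $G\ge0$ and $G'\le e^{-t}M-V$, so $\int_0^\infty V\le M$.

For Euler curves, put $G_0=0$ and $G_{k+1}=(1-\tau)G_k+\tau q_k$. By (E1) and (5),

$$
f^a_k\le(1-\tau)^kf^a_0+G_k,\qquad q_k-G_k\le(1-\tau)^kB.
$$

Hence $G_k\le(1-(1-\tau)^k)B$. This gives the bounds at grid times, and (E1) covers the other times. For $\phi=|x|^2$, replace $q_k$ by $q_k-V_k\ge 0$ in the recursion. Then $G_k\ge0$ and $G_{k+1}-G_k\le\tau(1-\tau)^kM-\tau V_k$. Summing proves the last claim. ∎

In Case I, all agents and barycenters therefore stay in $K$. In both cases,

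$$
\rho^a_t\le2\max\{M,m(\mu^a_0)\}^{1/2}, \tag{6}
$$

so each agent is globally Lipschitz in time.

## 4. Proof of Theorem 1

Euler curves exist for all finite data, and empirical measures are dense in $\mathcal P_2(\mathcal P_2)$. It therefore suffices to prove the convergence statements. Denote the approximations by $\mu^{n,a}$. Let $[t]$ refer to the $n$th step size, with $[t]=t$ for exact solutions.

**Step 1: compactness.** The mean measures $\mathsf E\mu^{n,a}_0$ converge in $\mathcal P_2$, by joint convexity of $W^2$. Choose $\Phi$ for this sequence as in Section 3. The constant $\Lambda$ does not depend on $n$, so Lemma 7 gives $B<\infty$ with

$$
\nu^n_t(\Phi)\le B,\qquad\mu^{n,a}_t(\Phi)\le Z^{n,a}:=\max\{B,\mu^{n,a}_0(\Phi)\},\qquad\sup_n\mathsf EZ^{n,a}<\infty .
$$

Put $\Gamma^{n,a}=e^{-t}dt\,\gamma^{n,a}_t(dx,dy)$. If $Z^{n,a}\le R$, then $\mu^{n,a}$ is a $2\sqrt R$-Lipschitz curve in $K_R$, and both spatial marginals of $\Gamma^{n,a}$ lie in $K_R$. By Arzelà–Ascoli, the pair $(\mu^{n,a},\Gamma^{n,a})$ then lies in a compact subset, depending only on $R$, of the Polish space

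$$
C([0,\infty);\mathcal P_2)\times\mathcal P_2([0,\infty)\times\mathbb R^{2d}).
$$

In (a), we extract a subsequence along which all $N$ pairs converge. In (b), Markov's inequality shows that the laws of the pairs are tight. By the Prokhorov and Skorokhod theorems, we can pass to a subsequence and relabel the agents on one probability space so that the pairs converge almost surely. Relabelling does not change barycenters. Call the limit $(\mu^a,\Gamma^a)$.

Lemma 7 also gives $\sup_tm(\mu^{n,a}_t)\le\max\{B,m(\mu^{n,a}_0)\}$. The right side is uniformly integrable, because the initial laws converge in $\mathcal P_2(\mathcal P_2)$. Hence the limit has the required moment bound, and

$$
\mathsf E\sup_{t\le T}W^2(\mu^{n,a}_t,\mu^a_t)\to0\qquad\text{for every }T.
$$

**Step 2: the equation.** Disintegrate $\mathsf P(da)\Gamma^a$ with respect to $(a,t)$. This gives $\Gamma^a=e^{-t}dt\,\gamma^a_t$ with $\gamma^a_t$ jointly measurable. For a.e. $(a,t)$, the first marginal of $\gamma^a_t$ is $\mu^a_t$. The $(t,y)$-marginal of $\Gamma^{n,a}$ does not depend on $a$. Therefore the second marginal $\nu_t$ of $\gamma^a_t$ does not depend on $a$ either.

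Convergence in $\mathcal P_2$ allows test functions of at most quadratic growth that are continuous almost everywhere for the limit measure. Testing with $\mathbf 1_{s\le t}\,e^s\nabla\phi(x)\cdot(y-x)$ and using (E3) gives (1).

**Step 3: optimality.** Time averages of optimal plans need not be optimal, so we treat all agents together. For a bounded interval $I$ and $\sigma\in\mathcal P_2$, the barycenter property gives

$$
\mathsf E\int_I\lambda(\mu^{n,a}_{[t]})\int|x-y|^2d\gamma^{n,a}_t\,dt
\le\mathsf E\int_I\lambda(\mu^{n,a}_{[t]})\,W^2(\mu^{n,a}_{[t]},\sigma)\,dt .
$$

For a.e. $a$, the weights converge uniformly on $I$. They are uniformly bounded, by compactness in (a) and by assumption in (b). Apply Fatou's lemma on the left and uniform integrability on the right.

Now let $I$ range over rational intervals and $\sigma$ over a countable dense set. By continuity in $\sigma$, for a.e. $t$ and all $\sigma\in\mathcal P_2$,

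$$
\mathsf E\big[\lambda(\mu^a_t)W^2(\mu^a_t,\nu_t)\big]
\le\mathsf E\Big[\lambda(\mu^a_t)\int|x-y|^2d\gamma^a_t\Big]
\le\mathsf E\big[\lambda(\mu^a_t)W^2(\mu^a_t,\sigma)\big].
$$

Thus $\nu_t$ is a barycenter. Taking $\sigma=\nu_t$ forces equality throughout. Since $\lambda>0$, the plan $\gamma^a_t$ is optimal for a.e. $(a,t)$. The limit is therefore a solution, and its agents are Lipschitz by (6). ∎

## 5. Proof of Theorem 2

The integral bound is part of Lemma 7. There is $\kappa>0$ with $w^a_t\ge\kappa$ for all $a,t$; in Case I this follows from the compactness of $K$. For each $t$, pick a barycenter $\beta_t$, and put

$$
S(t)^2=\iint W^2(\mu^a_t,\mu^b_t)\,\mathsf P(da)\mathsf P(db).
$$

The triangle inequality through $\beta_t$ gives $S^2\le4V/\kappa$, so $S^2$ is integrable. By (6) and Minkowski's inequality, $S$ is Lipschitz. Hence $S(t)\to0$.

Using $\mu^b_t$ as a competitor for the barycenter and averaging over $b$ gives $V\le\Lambda S^2$. Therefore

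$$
\mathsf EW^2(\mu^a_t,\beta_t)\le V(t)/\kappa\to0. \tag{7}
$$

Choose $\Phi$ with $\mathsf E\mu^a_0(\Phi)<\infty$. By Lemma 7, all $\beta_t$ lie in one compact set. Let $\beta=\lim\beta_{s_n}$ and $\beta'$ be two limit points as $t\to\infty$. For a Lipschitz convex $\phi\ge0$, apply Lemma 7 from time $s_n$, taking $c=\beta(\phi)$ in the definition of $B_{s_n}$:

$$
\beta'(\phi)\le B_{s_n}(\phi)\le\beta(\phi)+\Lambda\operatorname{Lip}(\phi)\,\mathsf EW(\mu^a_{s_n},\beta).
$$

The last term tends to $0$ by (7). By symmetry, $\beta(\phi)=\beta'(\phi)$.

The functions $(u\cdot x-b)_+$ determine all one-dimensional projections of a measure, so $\beta=\beta'$. Thus $\beta_t$ converges to some $\mu_\infty$, and (7) completes the proof. ∎

## 6. Proof of Theorem 3

Rescale $\lambda$ so that $\min_K\lambda=1$. Write $\lambda_i=\lambda(\mu^i_t)$, and let $\rho_i,v_i$ be the quantities of Section 3 for agent $i$. Define

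$$
U=\min_\nu\sum_i\lambda_iW^2(\mu^i_t,\nu).
$$

For configurations in $K^N$, the minimum may be taken over $K$, by Lemma 6. So $U$ is a Lipschitz function on $K^N$. We have

$$
\rho_i^2\le U,\qquad D^2\le2U,\qquad U(0)\le HD(0)^2,\qquad\int_0^\infty U\le Q. \tag{8}
$$

The last bound follows from $U\le HV$ and Lemma 7. For Euler curves, (8) holds at grid times, with the integral replaced by $\tau\sum_kU(k\tau)$.

**Lemma 8.** Along a solution, put $\alpha_i=(\log\lambda_i)'$. For a.e. $t$, we have $|\alpha_i|\le L\|v_i\|$ and

$$
U'=\sum_i\lambda_i\big(\alpha_i\rho_i^2-2\|v_i\|^2\big). \tag{9}
$$

*Proof.* The bound on $\alpha_i$ follows from (4). Also by (4), for a.e. $t$,

$$
W^2(\mu^i_{t+h},\nu_t)\le\int|x+hv_i(x)-y|^2d\gamma^i_t+o(|h|)=\rho_i^2-2h\|v_i\|^2+o(|h|).
$$

Use $\nu_t$ as a competitor at time $t+h$. Then $U(t+h)-U(t)$ is at most $h$ times the right side of (9), plus $o(|h|)$. This holds for both signs of $h$, and $U$ is differentiable almost everywhere, so (9) follows. ∎

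### Part (a)

Maximizing $L\|v_i\|\rho_i^2-2\|v_i\|^2$ over the value of $\|v_i\|$ gives

$$
U'\le\frac{L^2}8\sum_i\lambda_i\rho_i^4\le\frac{L^2}8U^2 .
$$

By Gronwall's lemma and (8), $U(t)\le e^{L^2Q/8}U(s)$ for $s\le t$. Integrating over $s\in[0,t]$ gives the upper bound on $D$. Integrating over $s\in[t/2,t]$ gives $tU(t)\to0$.

For the lower bound, put $f=W^2(\mu^i_t,\mu^j_t)$ and let $(X,X')$ be an optimal coupling. Given $(X,X')$, draw $Y$ from the conditional law of $\gamma^i_t$ given $X$. Draw $Y'$ in the same way from $\gamma^j_t$ given $X'$. The two-sided argument of Lemma 8 gives, for a.e. $t$,

$$
f'=2\,\mathbb E\big[(X-X')\cdot(v_i(X)-v_j(X'))\big]=-2f+2\,\mathbb E\big[(X-X')\cdot(Y-Y')\big].
$$

Both $Y$ and $Y'$ have law $\nu_t$. Optimality gives $\mathbb E[X\cdot Y]\ge\mathbb E[X\cdot Y']$ and $\mathbb E[X'\cdot Y']\ge\mathbb E[X'\cdot Y]$. Hence $f'\ge-2f$, which proves the lower bound.

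### Part (b)

For an Euler curve, put $r_k=U(k\tau)^{1/2}$. After one step, agent $i$ is within $(1-\tau)\rho_i$ of the old barycenter. Its weight has grown by a factor of at most $e^{L\tau\rho_i}$. Therefore

$$
r_{k+1}\le(1-\tau)\,e^{L\tau r_k/2}\,r_k. \tag{10}
$$

Let $k_0$ be the first index with $Lr_k\le1$; it exists by (8). For $k<k_0$ we have $Lr_k\le L^2r_k^2$. For $k\ge k_0$, induction in (10) gives $r_{k+1}\le e^{-\tau/2}r_k$. Hence

$$
\frac{L\tau}2\sum_kr_k\le\frac{L^2Q}2+\frac{\tau}{2(1-e^{-\tau/2})}\le\frac{L^2Q}2+2 .
$$

Iterating (10) now gives $r_k\le CD(0)(1-\tau)^k$. By (E2), the length of each agent's path after time $t=k\tau+s$ is at most

$$
(\tau-s)r_k+\tau\sum_{j>k}r_j\le CD(0)(1-\tau)^k(1-s)\le CD(0)e^{-t}.
$$

So the agents converge at the stated rate. Their limits agree because $r_k\to0$.

The bound $W(\mu^i_t,\mu^i_{t'})\le CD(0)e^{-t}$ for $t'\ge t$ passes to Euler limits. Together with Theorem 2, it proves the claim for them. It also upgrades locally uniform convergence to uniform convergence.

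For a Monge solution, $\|v_i\|=\rho_i$, so (9) gives $U'\le(L\sqrt U-2)U$. Before the first time at which $L\sqrt U\le1$, we have $L\sqrt U\le L^2U$. After that time, $U'\le-U$. Thus

$$
\frac L2\int_0^\infty\sqrt U\le \frac{L^2Q}2+1.
$$

Gronwall's lemma gives $\sqrt{U(t)}\le CD(0)e^{-t}$. Integrating the speeds finishes the proof.

### Part (c)

We work on a line in $\mathbb R^d$. Fix $n\ge2$ and put

$$
\theta=\sin^2\frac\pi{2n},\qquad x_j(t)=-e^{-\theta t}\cos\frac{\pi j}n\quad(0\le j\le n).
$$

The points $x_j$ increase with $j$. Since $\cos(\pi/n)=1-2\theta$, they satisfy

$$
x_0'=\frac{x_1-x_0}2,\qquad x_n'=\frac{x_{n-1}-x_n}2,\qquad x_j'=\frac{x_{j-1}-2x_j+x_{j+1}}4\quad(0<j<n). \tag{11}
$$

Define two functions on $(0,1)$. On $(j/n,(j+1)/n)$, let $X^1_t$ be whichever of $x_j,x_{j+1}$ has even index, and let $X^2_t$ be the other one.

Both functions are nondecreasing, so they are the quantile functions of measures $\mu^1_t,\mu^2_t$. The law of $Y_t=(X^1_t+X^2_t)/2$ is their barycenter, and each pair $(X^i_t,Y_t)$ is optimally coupled. Equations (11) say exactly that

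$$
\partial_tX^i_t=\mathbb E[\,Y_t-X^i_t\mid X^i_t\,]. \tag{12}
$$

Hence (1) holds. Moreover,

$$
D(t)^2=\frac1n\sum_{j=0}^{n-1}(x_{j+1}-x_j)^2=2\theta e^{-2\theta t}.
$$

Now concatenate such blocks. Block $k\ge1$ has parameter $n_k$ and mass $2^{-k}$. Its values are transformed by $x\mapsto1-2^{-k}+2^{-k-3}x$. The ranges of the blocks are disjoint, ordered and contained in $[0,1]$. Monotonicity and (12) therefore persist, and we obtain a solution with

$$
D(t)^2=\sum_{k\ge1}a_k\theta_ke^{-2\theta_kt},\qquad a_k=2^{-3k-5}.
$$

Choose $n_k\uparrow\infty$ so fast that $t_k=1/\theta_k$ satisfies $\varepsilon(t_k)\le\sqrt{a_k}/k$. Then $\sqrt{t_k}\,D(t_k)/\varepsilon(t_k)\ge k/e$. ∎

## 7. Proof of Theorem 4

### Part (a)

Fix an agent. Optimal plans have monotone support, so

$$
(v_t(x)-v_t(x'))\cdot(x-x')\ge-|x-x'|^2\qquad\text{for }\mu_t\otimes\mu_t\text{-a.e. }(x,x').
$$

Two independent copies of (3) therefore satisfy $|X_0-X_0'|\le e^t|X_t-X'_t|$ almost surely. Thus the support of $\operatorname{law}(X_t,X_0)$ lies on the graph of a Lipschitz map $F$, and $\mu_0=F_\#\mu_t$.

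If $E$ is a compact Lebesgue-null set, so is $F(E)$. When $\mu_0$ is absolutely continuous, it follows that $\mu_t(E)\le\mu_0(F(E))=0$. Hence $\mu_t$ is absolutely continuous. The second assertion follows from Brenier's theorem.

### An inequality for the defect

We compare the dissipation of the scheme with the identity (9). The idea of recovering strong information from such a comparison comes from Bressan, Cellina and Colombo [BCC]. Here the moving weights produce an additional covariance term.

Let $\mu^n$ be Euler curves converging to the given limit. Put

$$
z^n_i(t)=\frac{\log\lambda(\mu^{n,i}_{[t]+\tau_n})-\log\lambda(\mu^{n,i}_{[t]})}{\tau_n},\qquad
\xi^n_t=\big(\gamma^{n,i}_t,z^n_i(t)\big)_{i\le N}.
$$

The $z^n_i$ are uniformly bounded, and the plans have both marginals in $K$. Hence the $\xi^n_t$ take values in a fixed compact metric space.

Pass to a subsequence generating a Young measure $\Theta_t$, and denote averages under $\Theta_t$ by $\langle\cdot\rangle$. Thus $F(t,\xi^n_t)$ converges weakly-$*$ in $L^\infty$ to $\langle F(t,\cdot)\rangle$ for every bounded Carathéodory function $F$. For $\xi=(\gamma^i,z_i)_i$, put $c_i=(\int|y-x|^2d\gamma^i)^{1/2}$.

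The averages $\langle\gamma^i\rangle$ are the limit plans constructed in Section 4. Define $\rho_i$ and $v_i$ using these plans. For a.e. $t$, the plan $\gamma^i$ has first marginal $\mu^i_t$ for $\Theta_t$-a.e. $\xi$, and

$$
\langle c_i^2\rangle=\rho_i^2,\qquad\langle z_i\rangle=\alpha_i .
$$

Using the old barycenter as a competitor in one Euler step gives

$$
U^n_{k+1}-U^n_k\le\sum_i\lambda_ic_i^2\big((1-\tau_n)^2e^{\tau_nz_i}-1\big)
=\tau_n\sum_i\lambda_i(z_i-2)c_i^2+O(\tau_n^2),
$$

where the right side is evaluated at that step. Sum over a time interval, pass to the limit and differentiate. This gives

$$
U'\le\sum_i\lambda_i\big\langle(z_i-2)c_i^2\big\rangle\qquad\text{for a.e. }t.
$$

Put $\Delta_i=\rho_i^2-\|v_i\|^2\ge0$. Comparison with (9) yields

$$
2\sum_i\lambda_i\Delta_i\le\sum_i\lambda_i\big\langle(z_i-\alpha_i)\,c_i^2\big\rangle. \tag{13}
$$

By (2), it remains to show that all $\Delta_i$ vanish.

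### Part (b)

Every limit point of $\nu^n_t$ in the compact set $K$ is a barycenter at time $t$. If that barycenter is unique, then $c_i(\xi^n_t)\to\rho_i(t)$. So for a.e. such $t$, we have $c_i=\rho_i$ $\Theta_t$-almost surely. The right side of (13) is then zero.

The barycenter is unique if one agent is absolutely continuous [AC, Proposition 3.5], and this property persists by (a). It is also unique if $d=1$, where it is obtained by averaging quantile functions.

### Part (c)

Integrate the derivative of $\log\lambda$ along one Euler step. By the $C^1$ assumption and compactness,

$$
z^n_i(t)=\int g_{\mu^{n,i}_{[t]}}(x)\cdot(y-x)\,d\gamma^{n,i}_t+o(1),
$$

uniformly in $t$. The integral is a continuous function of the plan. Hence $z_i=\int g_{\mu^i_t}(x)\cdot(y-x)\,d\gamma^i$ holds $\Theta_t$-almost surely. Averaging gives $\alpha_i=\int g_{\mu^i_t}\cdot v_i\,d\mu^i_t$.

Put $\eta_i=(\int|y-x-v_i(x)|^2d\gamma^i)^{1/2}$. By (2), the Cauchy–Schwarz inequality and the triangle inequality,

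$$
\langle\eta_i^2\rangle=\Delta_i,\qquad|z_i-\alpha_i|\le L_1\eta_i,\qquad\big|c_i-\|v_i\|\big|\le\eta_i .
$$

In any configuration, a given barycenter is within $\sqrt V\le D$ of some agent, and hence within $2D$ of every agent. Therefore $\|v_i\|\le2D(t)$, and $c_i\le2D(t)$ holds $\Theta_t$-almost surely. Since $z_i-\alpha_i$ has mean zero,

$$
\big\langle(z_i-\alpha_i)c_i^2\big\rangle=\big\langle(z_i-\alpha_i)(c_i^2-\|v_i\|^2)\big\rangle\le4L_1D(t)\,\Delta_i .
$$

If $2L_1D(t)<1$, then (13) forces all $\Delta_i=0$. The last assertion follows from the bound $D(t)\le2CD(0)e^{-t}$ of Theorem 3(b). ∎

## 8. Proof of Theorem 5

Lemma 7 with $\phi=|x-z|^2$ shows that $\max_iW(\mu^i_t,\delta_z)$ is nonincreasing. So Dirac states are stable.

For the converse, let $\mathcal D_n$ be the closed set of measures $\frac1n\sum_{j=1}^n\delta_{x_j}$, with repetitions allowed. Since $\operatorname{dist}(\mu,\mathcal D_n)\to0$, there are data arbitrarily close to $(\mu,\dots,\mu)$ with

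$$
\mu^1_0\in\mathcal D_n,\qquad\mu^2_0,\dots,\mu^N_0\in\mathcal D_{n+1}.
$$

Replace the Euler step by $\mu^i_{k\tau+s}=(\mathrm{id}+sv_i)_\#\mu^i_{k\tau}$, where $v_i$ is the conditional mean velocity of $\gamma^i_{k\tau}$. This is the mean velocity scheme of [CCDP]. It satisfies (E1) and (E2) by Jensen's inequality, and (E3) by Taylor's formula.

These are the only properties of the update used in Lemma 7 and Section 4. So a subsequence converges to a solution as $\tau\to0$. The scheme preserves $\mathcal D_n$ and $\mathcal D_{n+1}$, and hence so does this solution. By Theorem 2, it converges to some $\mu_\infty\in\mathcal D_n\cap\mathcal D_{n+1}$.

The mass of each atom of $\mu_\infty$ is a multiple of both $1/n$ and $1/(n+1)$, so it equals $1$. Thus $\mu_\infty$ is a Dirac mass, and

$$
W(\mu_\infty,\mu)\ge\min_zW(\delta_z,\mu).
$$

If $\mu$ is not a Dirac mass, the right side is positive and independent of $n$. So the state is unstable.

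Finally, suppose that $\log\lambda$ is Lipschitz on bounded sets. Then $L,H,Q$ and $C$ stay bounded for data near $(\mu,\dots,\mu)$. For Euler limits, Theorem 3(b) gives $W(\mu^i_t,\mu^i_0)\le2CD(0)$ for all $t$, which proves stability. ∎

## References

[AC] M. Agueh, G. Carlier, *Barycenters in the Wasserstein space*, SIAM J. Math. Anal. 43 (2011).

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[BC] G. Borghi, J. A. Carrillo, *Variational inference via Gaussian interacting particles in the Bures–Wasserstein geometry*, arXiv:2601.00632.

[BCC] A. Bressan, A. Cellina, G. Colombo, *Upper semicontinuous differential inclusions without convexity*, Proc. Amer. Math. Soc. 106 (1989).

[BD] A. N. Bishop, A. Doucet, *Network consensus in the Wasserstein metric space of probability measures*, SIAM J. Control Optim. 59 (2021).

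[BF] B. Bonnet-Weill, H. Frankowska, *Carathéodory theory and a priori estimates for continuity inclusions in the space of probability measures*, arXiv:2302.00963.

[BHS] G. Borghi, M. Herty, A. Stavitskiy, *Dynamics of measure-valued agents in the space of probabilities*, arXiv:2407.06389.

[CB] P. Cisneros-Velarde, F. Bullo, *Distributed Wasserstein barycenters via displacement interpolation*, arXiv:2012.08610.

[CCDP] F. Camilli, G. Cavagnari, R. De Maio, B. Piccoli, *Superposition principle and schemes for measure differential equations*, arXiv:1902.05619.

[CSS] G. Cavagnari, G. Savaré, G. E. Sodini, *Dissipative probability vector fields and generation of evolution semigroups in Wasserstein spaces*, arXiv:2108.06729.

[JJ] P. Jung, Y. M. Jung, *Network consensus in the Wasserstein space of probability measures defined on multi-dimensional Euclidean spaces*, arXiv:2509.25895.

[KP] Y.-H. Kim, B. Pass, *Wasserstein barycenters over Riemannian manifolds*, Adv. Math. 307 (2017).

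[LL] T. Le Gouic, J.-M. Loubes, *Existence and consistency of Wasserstein barycenters*, Probab. Theory Related Fields 168 (2017).

[P] B. Piccoli, *Measure differential equations*, arXiv:1708.09738.

[Vi] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
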